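\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\pO}{\mathcal O}
\newcommand{\pG}{\mathcal G}
\newcommand{\pL}{\mathcal L}
\newcommand{\pM}{\mathcal M}
\newcommand{\pN}{\mathcal N}
\newcommand{\pR}{\mathcal R}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Bundles and Bows from One Exact Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $SU(2)$ instanton on the Taub-NUT space determines a framed holomorphic bundle with flags, and a bow solution determines a bow complex. Cherkis and Hurtubise showed that these two kinds of data are equivalent, to each other and to certain sheaves, matrices and monads. We give a short, self-contained proof that treats all magnetic charges at once. It rests on a $2\times3$ matrix whose minors cut out the diagonal of the compactified Taub-NUT space.
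\end{abstract}

\tableofcontents

\section{Introduction}

Anti-self-dual connections on a hyperk\"ahler four-manifold are often classified in two steps. One singles out a complex structure and keeps only the holomorphic part of the connection; one then describes the resulting bundle by linear algebra. On the Taub-NUT space the linear data are organized by a bow \cite{Che11}: an interval carrying a solution of Nahm's equations, with its ends joined by a pair of matrices. A bow solution also has a holomorphic part, so there is a square
\[
\begin{matrix}
(\text{Instantons})&\longrightarrow&(\text{Framed holomorphic bundles with flags})\\[4pt]
\updownarrow&&\updownarrow\\[4pt]
(\text{Bow solutions})&\longrightarrow&(\text{Bow complexes}).
\end{matrix}
\]

Our subject is the right-hand arrow. The main theorem of Cherkis and Hurtubise \cite[Theorems 4.1 and 4.8--4.10]{CheH17} says that for $SU(2)$ it is a bijection, passing through three further descriptions: sheaves on $\bP^1$, matrices, and a monad. (A monad is a three-term complex of vector bundles whose only cohomology is a vector bundle in the middle.) We give a simpler proof of this theorem, including the identification of the finite monad with the infinite-dimensional monad of the bow. The other three arrows are analytic; see \cite{CLHS,NT17}. They are neither used nor reproved here, and neither is the twistor description in \cite[\S5]{CheH17}.

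The proof in \cite{CheH17} builds on the theory of calorons \cite{ChaH08}. It pushes the bundle down along two contractions to $\bP^1\times\bP^1$, obtains a monad from each, and merges the two. The three signs of the magnetic charge $m$ are discussed separately. The sequel \cite{CheH20} uses the same kind of sheaves for multi-Taub-NUT spaces and other groups. A second route goes through quivers. King \cite{Kin89} found the monad for framed bundles on the blown-up plane, flags are described by the chainsaw quivers of \cite{FR14,BF13}, and \cite{Tak16,NT17} relate such quivers to Nahm's equations through the normal forms of \cite{Don84,Hur89}.

Three observations let us bypass these constructions. First, the flags can be set aside, since they are just two subsheaves of a single direct image $P$. Second, the diagonal of the surface is the degeneracy locus of
\[
\begin{pmatrix}1&\xi&\psi'\\1&\xi'&\psi\end{pmatrix},
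\]
and this recovers the bundle at once, from a short exact sequence $0\to E\to\pi^*P\to\pG\to0$. Third, a twist at infinity exchanges the two sides of a jump in the bow, so one argument serves both jumps and every $m$. We use only standard facts about coherent cohomology and the Frobenius method for differential equations.

Several ingredients are old. Resolving the diagonal is Beilinson's method \cite{Bei78}, and resolutions by line bundles are known for our surface and much more generally \cite{Kin97,BPS01,HHL23}. The lifting of morphisms follows Barth and Hulek \cite{BH78}. Versions of Lemma~\ref{junction} appear in \cite{ChaH08,Tak16}, Lemma~\ref{pole} is a form of Hurtubise's normal form \cite{Hur89}, and Section~\ref{bowmonad} follows the plan of \cite{CheH17}. We prove each of these in the form needed.

\section{Objects of Study}

\subsection{The Taub-NUT manifold}

In a fixed complex structure the Taub-NUT space is $X_0=\bC^2$, with coordinates $\xi,\psi$. Put $\eta=\xi\psi$, and let $X$ be the closure of $X_0$ in $(\bP^1)^3$ under $(\eta,\xi,\psi)$. This is the blow-up of $\bP^1\times\bP^1$ at $(\eta,\xi)=(0,0)$ and $(\infty,\infty)$. It carries a hexagon of $(-1)$-curves, in cyclic order $D_\psi,D_\xi,C_0,F_\psi,F_\xi,C_\infty$. The last four form $X\setminus X_0$, and
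\begin{equation}\label{div}
(\xi)=C_0+D_\xi-C_\infty-F_\xi,\qquad(\psi)=C_\infty+D_\psi-C_0-F_\psi .
\end{equation}
The map $\pi=\eta:X\to\bP^1$ is a flat family of conics, with fibre $F=F_\xi+F_\psi$ at infinity. We identify its sections $C_0$ and $C_\infty$ with $\bP^1$.

We regard $\pO(D)$ as a sheaf of rational functions. For a vector space $V$ we write $V(D)$ for $V\otimes\pO(D)$, and $V$ for $V\otimes\pO$. We have $R\pi_*\pO=\pO$. For disjoint sides $G,G'$ of the hexagon, $\pO/\pO(-G)=\pO_G$ and $\pO(G'-G)/\pO(-G)=\pO_{G'}(-1)$. Hence
\begin{align}
R\pi_*&=0\quad\text{on}\quad\pO(-C_0),\ \pO(-C_\infty),\ \pO(F_\xi-C_0),\ \pO(F_\psi-C_\infty);\label{van1}\\
H^*&=0\quad\text{on}\quad\pO(-G),\ \pO(G'-G).\label{van2}
\end{align}

\subsection{Bow complexes}\label{bows}

Fix $-\ell/2<\lambda_-<\lambda_+<\ell/2$ and integers $k,m$. Put $n=|m|$ and $\mu=(n-1)/2$. A \emph{bow complex} consists of the following.

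\medskip\noindent\emph{Nahm data.} Bundles $N_0,N_1,N_2$, of ranks $k,k+m,k$, over $[-\ell/2,\lambda_-]$, $[\lambda_-,\lambda_+]$, $[\lambda_+,\ell/2]$; together they are denoted $N$. Each has a connection $\nabla$ and a flat (covariant constant) endomorphism $\beta$, smooth apart from the poles described next.

\medskip\noindent\emph{Fundamental data.} At $\lambda=\lambda_\pm$ we call the side of higher rank \emph{large} and mark it with a prime; for $m=0$ the large side is $N_1$. An identification $N'_\lambda=N_\lambda\oplus\bC^n$ is given. If $m=0$, a vector $I_\pm$ and a covector $J_\pm$ are given, with $\beta-\beta'=I_\pm J_\pm$ at $\lambda$. If $m\ne0$, the identification extends to a frame of $N'$ in which
\begin{equation}\label{poleform}
\nabla=\frac d{dt}+\begin{pmatrix}\alpha_{11}&t^\mu\alpha_{12}\\t^\mu\alpha_{21}&\Lambda/t+\alpha_{22}\end{pmatrix},\qquad
\beta'=\begin{pmatrix}\beta_{11}&t^\mu\beta_{12}\\t^\mu\beta_{21}&\Sigma/t+\beta_{22}\end{pmatrix}.
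\end{equation}
Here $t$ is the distance to $\lambda$, the $\alpha_{ij},\beta_{ij}$ are analytic at $t=0$, and $\beta_{11}(0)=\beta(\lambda)$. The residues are $\Lambda=\diag(-\mu,1-\mu,\dots,\mu)$ and the shift $\Sigma:\epsilon_1\mapsto\epsilon_2\mapsto\dots\mapsto\epsilon_n\mapsto0$ of the standard basis.

\medskip\noindent\emph{Bifundamental data.} Maps $B_{th}:N|_{-\ell/2}\to N|_{\ell/2}$ and $B_{ht}:N|_{\ell/2}\to N|_{-\ell/2}$, with $\beta(-\ell/2)=B_{ht}B_{th}$ and $\beta(\ell/2)=B_{th}B_{ht}$.

\medskip
As in \cite{Don84}, isomorphisms are continuous on the closed intervals and smooth inside; they preserve all the data. A section $\sigma$ of $N$ or $N^*$ is \emph{continuous at $\lambda$} if its limit from the large side is $(\sigma(\lambda),0)$. The bow complex is \emph{irreducible} if there is no $(\xi,\psi)\in\bC^2$ for which $N$ has a flat section $\sigma\neq0$, or $N^*$ a flat section $f\neq0$, that is continuous at $\lambda_\pm$, is an eigensection of $\beta$ with eigenvalue $\xi\psi$, and satisfies respectively
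\[
\begin{aligned}
B_{ht}\sigma(\ell/2)&=\xi\sigma(-\ell/2),& B_{th}\sigma(-\ell/2)&=\psi\sigma(\ell/2),& J_\pm\sigma(\lambda_\pm)&=0;\\
f(-\ell/2)B_{ht}&=\xi f(\ell/2),& f(\ell/2)B_{th}&=\psi f(-\ell/2),& f(\lambda_\pm)I_\pm&=0.
\end{aligned}
\]
The last column applies only when $m=0$.

\begin{remark}
This is the definition of \cite[\S2.3.3]{CheH17}. Our identification encodes the maps $i_\pm,\pi_\pm$ and the vectors $v_\pm=\epsilon_1$ used there, and their matching of connection matrices is just a choice of frame on the small side. We make two points explicit. The $I_\pm,J_\pm$ may vanish. Also irreducibility, imposed there on the sheaves and matrices, must be imposed on the bow as well: adding a rank one summand with no fundamental data preserves every other condition, but makes the monad degenerate at a point.
\end{remark}

\section{Holomorphic Data for the Taub-NUT}

We shall prove the following; the precise definitions are given as we go.

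\begin{theorem}[Cherkis--Hurtubise]\label{main}
For all integers $k$ and $m$ there are natural bijections between the isomorphism classes of:
\begin{enumerate}
\item[\rm I.] framed bundles $E$ with flags on $X$;
\item[\rm II.] irreducible systems of sheaves $P_\pm,Q_0,Q_1,Q_2$ on $\bP^1$;
\item[\rm III.] irreducible tuples of matrices;
\item[\rm IV.] monads of a standard form on $X$;
\item[\rm V.] irreducible bow complexes.
\end{enumerate}
The bundle $E$ is the cohomology of the monad {\rm IV}, and over $X_0$ it is the cohomology of the bow monad of {\rm V}.
\end{theorem}

\subsection{Holomorphic Data I: Bundles on $X$}

Data I consist of a rank two holomorphic bundle $E$ on $X$ with $c_1=0$ and $c_2=k$, a trivialization $(e_1,e_2)$ over $C_\infty\cup F$, and two line subbundles. These are $L_\infty=\pO e_1\subset E|_{C_\infty}$, and a subbundle $L_0\subset E|_{C_0}$ of degree $-m$ that is spanned by $e_2$ at $C_0\cap F$.

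We first describe $E$ alone. A \emph{diagram} is a collection of coherent sheaves and maps on $\bP^1$,
\[
Q_0\xleftarrow{\ r_0\ }P\xrightarrow{\ r_2\ }Q_2,\qquad B_{ht}:Q_2\to Q_0,\qquad B_{th}:Q_0\to Q_2 .
\]
We require that the $Q_j$ have finite support away from $\infty$, that the $r_j$ be onto with locally free kernels, and that both composites of the $B$'s be multiplication by $\eta$. We identify $Q_j$ with the space $V_j=H^0(Q_j)$ and its endomorphism $\beta_j$ induced by $\eta$. Thus $\pi^*Q_j$ is the cokernel of $\eta-\beta_j:V_j(-F)\to V_j$.

A point $z\in X_0$ gives a diagram $S_z$: all its sheaves are the skyscraper $\bC_{\eta(z)}$, with $r_j=1$, $B_{ht}=\xi(z)$ and $B_{th}=\psi(z)$. A diagram is \emph{irreducible} if it has no nonzero morphism to or from any $S_z$.

On $V_2\oplus V_0$ put
\begin{equation}\label{factor}
\delta=\begin{pmatrix}\xi&B_{th}\\B_{ht}&\psi\end{pmatrix},\qquad
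\tilde\delta=\begin{pmatrix}\psi&-B_{th}\\-B_{ht}&\xi\end{pmatrix},\qquad\text{so that}\quad
\delta\tilde\delta=\eta-(\beta_2\oplus\beta_0).
\end{equation}
Then $\delta$ is generically invertible, and we define a sheaf $\pG$ on $X$ by
\begin{equation}\label{G}
0\to V_2(C_0-F_\xi)\oplus V_0(C_\infty-F_\psi)\xrightarrow{\ \delta\ }V_2(C_\infty)\oplus V_0(C_0)\to\pG\to0 .
\end{equation}
By \eqref{factor}, the natural map $V_2\oplus V_0\to\pG$ factors through $\pi^*(Q_2\oplus Q_0)$. Composing with $(r_2,r_0)$ gives
\[
\rho:\pi^*P\to\pG .
\]
By \eqref{div}, the entry $\psi$ in \eqref{G} vanishes only on $D_\psi$. Away from that curve we can use it to eliminate $V_0$, and find
\begin{equation}\label{local}
\pG=(\pi^*Q_2)(C_\infty),\qquad\rho=r_2-\psi^{-1}B_{th}r_0\qquad\text{on }X\setminus D_\psi .
\end{equation}
Symmetric formulas hold on $X\setminus D_\xi$. In particular $\pG$ vanishes near $F$.

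\begin{proposition}\label{core}
The map $\rho$ is onto with locally free kernel if and only if the diagram is irreducible. The functor $E=\ker\rho$ is an equivalence from irreducible diagrams to vector bundles on $X$ that are trivial on $F$. The inclusion $E\subset\pi^*P$ identifies
\[
E|_F=P|_\infty\otimes\pO_F,\qquad E|_{C_0}=\ker r_2,\qquad E|_{C_\infty}=\ker r_0 .
\]
\end{proposition}

The proof uses the following resolution of the diagonal $\Delta\subset X\times X$. Primes refer to the second factor. Put
\begin{align*}
\pL&=\pO(C_0-F_\xi+C_0'-F_\xi')\oplus\pO(C_\infty-F_\psi+C_\infty'-F_\psi'),\\
\pM&=\pO(C_\infty+C_0')\oplus\pO(C_0+C_\infty').
\end{align*}

\begin{lemma}\label{diagonal}
The sequence
\[
0\to\pO(-F-F')\xrightarrow{\left(\begin{smallmatrix}\eta-\eta'\\ \psi'-\psi\\ \xi'-\xi\end{smallmatrix}\right)}\pO\oplus\pL
\xrightarrow{\tau=\left(\begin{smallmatrix}1&\xi&\psi'\\1&\xi'&\psi\end{smallmatrix}\right)}\pM
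\xrightarrow{(1,-1)}\pO_\Delta(C_0+C_\infty)\to0
\]
is exact.
\end{lemma}

\begin{proof}
By \eqref{div}, the entries of $\tau$ are regular, with divisors
\[
\begin{pmatrix}C_\infty+C_0'&D_\xi+F_\xi'&F_\psi+D_\psi'\\C_0+C_\infty'&F_\xi+D_\xi'&D_\psi+F_\psi'\end{pmatrix}.
\]
The first map consists of the signed $2\times2$ minors of $\tau$. They are the equations of the diagonals of the three factors of $(\bP^1)^3\supset X$, so they generate the ideal of $\Delta$.

At every point some entry of $\tau$ is a unit. Off $\Delta$ this holds because some minor is a unit. On $\Delta$ the three columns vanish along the three pairs of opposite sides of the hexagon, and no point lies on three sides.

Locally, then, row and column operations turn $\tau$ into $\left(\begin{smallmatrix}1&0&0\\0&f&g\end{smallmatrix}\right)$, where $f,g$ generate the ideal of $\Delta$. The first three terms become the Koszul complex of $(f,g)$ plus a trivial complex, so they resolve a line bundle on $\Delta$. The last map kills the image of $\tau$, and it is onto because $C_0\cap C_\infty=\emptyset$. It therefore identifies this line bundle with $\pO_\Delta(C_0+C_\infty)$.
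\end{proof}

\begin{proof}[Proof of Proposition~\ref{core}]
\emph{Local freeness.} By \eqref{G}, $\Tor_2(\pG,\cdot)=0$. So $\rho$ is onto with locally free kernel near $z$ exactly when it is surjective on $\Tor_0(\cdot,\bC_z)$ and injective on $\Tor_1(\cdot,\bC_z)$. Near $F$ we have $\pG=0$ and $P$ is locally free. Elsewhere, by flatness, these two groups for a pull-back $\pi^*M$ are the cokernel and kernel of $\eta-\eta(z)$ on $M$.

On $C_0$ the function $\psi^{-1}$ vanishes. By \eqref{local}, $\rho$ acts there as $r_2$, which is onto and is injective on torsion. Since $\pG$ is a pull-back near $C_0$, restriction to $C_0$ is exact and gives $E|_{C_0}=\ker r_2$. The curve $C_\infty$ is symmetric.

At $z\in X_0$ the two groups for $\pG$ are the cokernel and kernel of $\delta(z)$. By \eqref{factor}, $\rho$ acts on them by $(r_2,r_0)$ and by $\tilde\delta(z)(r_2,r_0)$ respectively. Surjectivity fails when some covector $(f_2,-f_0)\ne0$ satisfies
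\[
f_2r_2=f_0r_0,\qquad f_0B_{ht}=\xi(z)f_2,\qquad f_2B_{th}=\psi(z)f_0 .
\]
This is a nonzero morphism to $S_z$. Injectivity fails when some section $p\neq0$ of $P$, killed by $\eta-\eta(z)$, satisfies
\[
B_{ht}r_2p=\xi(z)r_0p,\qquad B_{th}r_0p=\psi(z)r_2p .
\]
This is a nonzero morphism from $S_z$.

\emph{Morphisms.} Take two irreducible diagrams, the second marked with hats. By \eqref{van1}, \eqref{G} and the projection formula, $\Ext^*(\pG,\pi^*\hat P)=0$. Hence
\[
\Hom(E,\pi^*\hat P)=\Hom(\pi^*P,\pi^*\hat P)=\Hom(P,\hat P).
\]
So a map $E\to\hat E$ comes from a unique $g:P\to\hat P$, and it induces $\bar g:\pG\to\hat\pG$.

Twist \eqref{G} by $-C_\infty$ or by $-C_0$. By \eqref{div} and \eqref{van2}, three of the four line bundles then have no cohomology, and we get
\begin{equation}\label{recover}
H^*(\pG(-C_\infty))=V_2,\qquad H^*(\pG(-C_0))=V_0,\qquad\text{both in degree }0 .
\end{equation}
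The columns of $\delta$ say that multiplication by $\xi$ and $\psi$ acts between these spaces as $-B_{ht}$ and $-B_{th}$. Thus $\bar g$ is given by maps $g_j:V_j\to\hat V_j$ that commute with the $B$'s. Restricting $\bar g\rho=\hat\rho g$ to $C_0$ and $C_\infty$ gives $g_jr_j=\hat r_jg$. So the functor is fully faithful.

\emph{Every bundle occurs.} Let $E$ be trivial on $F$, and put
\[
P=R^1\pi_*E(-C_0-C_\infty),\qquad Q_0=R^1\pi_*E(-C_0),\qquad Q_2=R^1\pi_*E(-C_\infty).
\]
The bundles $E(-C_0)$ and $E(-C_\infty)$ have no cohomology on $F$, so their direct images vanish near $\infty$. The zeroth ones are torsion free, and so vanish everywhere. The inclusions of $E(-C_0-C_\infty)$ therefore induce surjections $r_0,r_2$, with kernels $E|_{C_\infty}$ and $E|_{C_0}$.

The bundle $E(-C_\infty)$ has no cohomology on $F_\xi$ either. So $E(-C_\infty-F_\xi)$ has the same direct images as $E(-C_\infty)$, and the only cohomology of either on $X$ is $H^1=V_2$. Likewise $E(-C_0-F_\psi)$ and $E(-C_0)$ have only $H^1=V_0$. Let $B_{ht}$ and $B_{th}$ be induced by
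\[
\xi:E(-C_\infty-F_\xi)\to E(-C_0),\qquad\psi:E(-C_0-F_\psi)\to E(-C_\infty).
\]
This defines a diagram.

Let $Y=X\times_{\bP^1}X=\{\eta=\eta'\}$ and $\pN=\pM/\tau(\pL)$. Lemma~\ref{diagonal} gives exact sequences
\[
0\to\pL\to\pM\to\pN\to0,\qquad0\to\pO_Y\to\pN\to\pO_\Delta(C_0+C_\infty)\to0 .
\]
Tensor them with the pull-back of $E(-C_0-C_\infty)$ from the second factor, and push down to the first. The terms $\pL$ and $\pM$ have only first direct images, and the map between these is exactly the injection $\delta$ of \eqref{G}. So $\pN$ has zeroth direct image $0$ and first direct image $\pG$. By flat base change the second sequence now gives
\[
0\to E\to\pi^*P\to\pG\to0 .
\]
The surjection is $\rho$, because $\pO_Y\to\pN$ factors through $(1,1):\pO_Y\to\pO_Y(C_0')\oplus\pO_Y(C_\infty')$, which induces $(r_2,r_0)$. By the first step, the diagram is irreducible.
\end{proof}

\subsection{Holomorphic Data II: Sheaves on $\bP^1$}

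Data II consist of surjections of coherent sheaves
\[
Q_0\longleftarrow P_-\longrightarrow Q_1\longleftarrow P_+\longrightarrow Q_2
\]
whose kernels are, from left to right, isomorphic to $\pO,\pO(-m),\pO,\pO(m)$. The $Q_j$ have lengths $k,k+m,k$ and are supported away from $\infty$. One is also given trivializations of the fibres $P_\pm|_\infty$, and maps $B_{ht},B_{th}$ as before. Irreducibility is required; it is defined as before, with $S_z$ now made of five skyscrapers. In \cite{CheH17} these sheaves are $Q_{0,0}^{1,0}$, $P_{0,0}^{0,1}$, $Q_{0,1}^{0,1}$, $P_{0,1}^{0,0}$, $Q_{1,0}^{0,0}$.

\begin{proposition}\label{I-II}
Data {\rm I} and data {\rm II} determine each other.
\end{proposition}

\begin{proof}
We first match the numbers in Proposition~\ref{core}. By \eqref{van1} and \eqref{recover}, $\chi(E(-C_0))=-\dim V_0$ and $\chi(E(-C_\infty))=-\dim V_2$. If $c_1(E)=0$, Riemann--Roch makes both equal to $-c_2(E)$. Conversely, suppose that $\dim V_0=\dim V_2=k$ and $\ker r_0$ is trivial. Then $\deg P=k$, and $c_1(\pG)=kF$ by \eqref{G}, so $c_1(E)=0$.

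Given data I, Proposition~\ref{core} exhibits $L_0$ and $L_\infty$ as subsheaves of $P$ that are independent at $\infty$. Put
\[
P_-=P/L_\infty,\qquad P_+=P/L_0,\qquad Q_1=P/(L_0\oplus L_\infty),
\]
and trivialize $P_-|_\infty$ by $e_2$ and $P_+|_\infty$ by $e_1$. The four kernels are $E|_{C_\infty}/L_\infty$, $L_0$, $L_\infty$ and $E|_{C_0}/L_0$, as required, and $Q_1$ has length $\deg P+m=k+m$.

Given data II, put $P=P_-\times_{Q_1}P_+$, $L_\infty=\ker(P\to P_-)$ and $L_0=\ker(P\to P_+)$. Then $\ker r_2$ is an extension of $\pO(m)$ by $L_0\cong\pO(-m)$. Similarly $\ker r_0$ is an extension of $\pO$ by $L_\infty\cong\pO$, and so is trivial. The trivializations give a basis $e_1\in L_\infty|_\infty$, $e_2\in L_0|_\infty$ of $P|_\infty$, which extends uniquely to a framing over $C_\infty\cup F$.

These constructions are mutually inverse. They preserve irreducibility: a map to $P$ is a compatible pair of maps to $P_\pm$, and a map from $P$ that factors through both $Q_0$ and $Q_2$ kills $L_0$ and $L_\infty$.
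\end{proof}

\subsection{Holomorphic Data III: Matrices}

Let $Q,Q'$ be the sheaves of finite length given by $(V,\beta)$ and $(V',\beta')$, and let $d=\dim V'-\dim V$. A \emph{junction} from $Q$ to $Q'$ is a sheaf $T$, trivialized at $\infty$, with surjections $r:T\to Q$ and $r':T\to Q'$, such that $\ker r\cong\pO$ and $\ker r'$ is a line bundle. Necessarily $\ker r'\cong\pO(-d)$. Thus $P_-$ is a junction from $Q_0$ to $Q_1$, and $P_+$ is one from $Q_1$ to $Q_2$.

Junctions can be \emph{reversed}. The sheaf $T(d\cdot\infty)$, with its trivialization multiplied by $\eta^d$, is a junction from $Q'$ to $Q$. This operation is an involution and changes nothing over $\bC$.

\begin{lemma}\label{junction}
Junctions correspond bijectively to triples $A:V\to V'$, $a\in V'$, $b\in V^*$ with
\begin{equation}\label{triangle}
\beta'A-A\beta=ab
\end{equation}
such that, for every $c\in\bC$,
\begin{equation}\label{stable}
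\begin{pmatrix}c-\beta\\A\\b\end{pmatrix}\text{ is injective},\qquad(c-\beta',\,A,\,a)\text{ is surjective}.
\end{equation}
If $d\ge0$, condition \eqref{stable} is equivalent to the invertibility of
\begin{equation}\label{cyclic}
(A,\ a,\ \beta'a,\ \dots,\ \beta'^{\,d-1}a):V\oplus\bC^d\to V'.
\end{equation}
\end{lemma}

\begin{proof}
Let $p$ be the section of $\ker r$ that agrees with the trivialization at $\infty$. Then $r$ identifies $H^0(T(-1))$ with $V$, and $H^0(T)=V\oplus\bC p$. Multiplication by $\eta$ takes $v$ to $\beta v+b(v)p$ for a unique $b$. So $T$ is the cokernel of
\begin{equation}\label{resT}
(\eta-\beta,\,-b):V\otimes\pO(-1)\to(V\oplus\bC)\otimes\pO,
\end{equation}
since this cokernel maps to $T$ and both are extensions of $Q$ by $\pO$. Every $b$ occurs.

A map $r':T\to Q'$ is then a pair $(A,a)$ satisfying \eqref{triangle}. It is onto exactly when the second half of \eqref{stable} holds. A section of $T$ killed by $\eta-c$ vanishes at $\infty$, so it is a vector $v\in V$ with $\beta v=cv$ and $bv=0$. Hence the first half of \eqref{stable} says that $\ker r'$ is torsion free.

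For $d\geq0$, \eqref{cyclic} is the map $H^0(T(d-1))\to V'$ induced by $r'$. For a junction it is invertible, because $(\ker r')(d-1)\cong\pO(-1)$. Conversely, if it is invertible, then $r'$ is onto and $(\ker r')(d-1)$ has no sections, hence no torsion.
\end{proof}

The proof also describes the morphisms from and to the junction of skyscrapers $\bC_c\leftarrow\bC_c\to\bC_c$. They are the pairs of eigenvectors $v,v'$, and of eigencovectors $f,f'$, with eigenvalue $c$, such that respectively
\begin{equation}\label{points}
v'=Av,\quad bv=0;\qquad\qquad f=f'A,\quad f'a=0 .
\end{equation}

Data III consist of pairs $(V_j,\beta_j)$ of dimensions $k,k+m,k$, a triple $(A_-,a_-,b_-)$ from $V_0$ to $V_1$, a triple $(A_+,a_+,b_+)$ from $V_1$ to $V_2$, and maps with $B_{ht}B_{th}=\beta_0$ and $B_{th}B_{ht}=\beta_2$. Both triples satisfy \eqref{triangle} and \eqref{stable}. Irreducibility means that, for all $(\xi,\psi)\in\bC^2$,
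\[
\begin{pmatrix}\xi-B_{ht}A_+A_-\\ \psi A_+A_--B_{th}\\ b_-\\ b_+A_-\end{pmatrix}\text{ is injective},\qquad
(\xi-A_+A_-B_{ht},\ \psi A_+A_--B_{th},\ A_+a_-,\ a_+)\text{ is onto}.
\]
By \eqref{points}, the kernel and cokernel in question detect exactly the morphisms from and to $S_z$; the eigenvalue conditions follow from the relations. So Lemma~\ref{junction} gives:

\begin{proposition}\label{II-III}
Data {\rm II} and data {\rm III} determine each other.\qed
\end{proposition}

For $m>0$, reversing $P_+$ gives a decomposition \eqref{cyclic} of $V_1$, in which $A_+=(1,0)$ and $b_+=(0,\dots,0,1)$. The remaining entries are then the normalized matrices of \cite[\S4.1.3]{CheH17}.

\subsection{Holomorphic Data IV: Monads}

Take matrices as in III, not necessarily irreducible. They give the following resolutions, the last of which defines $\pR$:
\begin{align*}
\pi^*Q_j&:\quad V_j(-F)\xrightarrow{\ \eta-\beta_j\ }V_j,\\
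\pi^*P_-&:\quad V_0(-F)\xrightarrow{(\eta-\beta_0,\,-b_-)}V_0\oplus\pO,\\
\pi^*P_+&:\quad V_1(-F)\xrightarrow{(\eta-\beta_1,\,-b_+)}V_1\oplus\pO,\\
\pR&:\quad V_2(-F-C_0)\oplus V_0(-F-C_\infty)\xrightarrow{\ \tilde\delta\ }V_2(-C_\infty-F_\xi)\oplus V_0(-C_0-F_\psi).
\end{align*}
The two maps out of $P_\pm$ lift to these resolutions, as $1$ and $(1,0)$, and as $A_\pm$ and $(A_\pm,a_\pm)$. The maps $1$ and $\delta$ define $\pR\to\pi^*(Q_2\oplus Q_0)$. Place the sheaves on a circle in the order $\pR,Q_0,P_-,Q_1,P_+,Q_2$, and form
\begin{equation}\label{circle}
\pR\oplus\pi^*P_-\oplus\pi^*P_+\longrightarrow\pi^*Q_0\oplus\pi^*Q_1\oplus\pi^*Q_2,
\end{equation}
where each $Q_j$ receives the map from its successor minus the map from its predecessor.

Replacing each sheaf by its resolution, and taking the total complex, gives a three-term complex of vector bundles. Up to signs and bases it is the one in \cite[\S4.1.4]{CheH17}. Data IV are the complexes of this form that are monads, up to change of basis in the $V_j$.

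\begin{proposition}\label{III-IV}
The total complex is a monad exactly when the matrices are irreducible, and its cohomology is then $E$.
\end{proposition}

\begin{proof}
The sequence $0\to\pR\to\pi^*(Q_2\oplus Q_0)\to\pG\to0$ is exact. On $X_0$ this follows from \eqref{factor}. Near $C_0\cup F_\psi$, eliminating with the unit entry $\psi$ identifies $\pR$ with $\pi^*Q_0$, mapped in by $(\psi^{-1}B_{th},1)$; now use \eqref{local}. The neighbourhood of $C_\infty\cup F_\xi$ is symmetric.

Also $P_-\oplus P_+\to Q_1$ is onto, with kernel $P$. So \eqref{circle} is quasi-isomorphic to $\rho:\pi^*P\to\pG$, and Proposition~\ref{core} applies.
\end{proof}

In particular, the further genericity conditions of \cite{CheH17}, which ensure that this complex is a monad, follow from irreducibility.

\section{Bow Complexes and Monads}

\subsection{Holomorphic Data V: Bow complexes}

Consider a point $\lambda=\lambda_\pm$ of a bow complex with $m\neq0$. Let $V=N_\lambda$ and $V'$ be the spaces of flat sections on the small and large sides. They carry the endomorphisms $\beta$ and $\beta'$.

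\begin{lemma}\label{pole}
There is a unique triple $(A,a,b)$ satisfying \eqref{triangle} for which
\[
\Phi(t)=(A,\ t^{-\mu}a,\ t^{1-\mu}\beta'a,\ \dots,\ t^{\mu}\beta'^{\,n-1}a):V\oplus\bC^n\to N'_t
\]
tends to the given identification as $t\to0$. The triples that occur are exactly those with \eqref{cyclic} invertible.
\end{lemma}

\begin{proof}
We use the Frobenius method \cite[Ch.~4]{CL55} in this form: if $M(t)$ is analytic and the constant matrix $R$ has no negative integer eigenvalue, then $w\mapsto w(0)$ is a bijection from the analytic solutions of $\dot w+(R/t+M)w=0$ onto $\ker R$.

Write a flat section as $(w_1,t^\mu w_2)$ in the frame \eqref{poleform}. Since $2\mu=n-1$ is an integer, $(w_1,w_2)$ satisfies such a system, with $R=0\oplus\diag(0,1,\dots,n-1)$. Let $Av$ and $a$ be the solutions with initial values $(v,0)$ and $(0,\epsilon_1)$. For $Av$ we have $w_2(0)=0$. So $\beta'Av$ is again an analytic solution, with initial value $(\beta v,b(v)\epsilon_1)$ for some $b$. This is \eqref{triangle}.

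Clearly $Av\to(v,0)$. For $a$, the equation $\dot w_1+\alpha_{11}w_1=-t^{2\mu}\alpha_{12}w_2$ gives $w_1=O(t^{2\mu+1})$, so $t^{-\mu}a\to(0,\epsilon_1)$. Since $t\beta'\to0\oplus\Sigma$, we get $t^{j-\mu}\beta'^ja\to(0,\epsilon_{j+1})$. Thus $\Phi$ has the required limit, and \eqref{cyclic} is invertible.

Every flat section is now uniquely $Av+q(\beta')a$, where $q=\sum q_jx^j$ has degree less than $n$. Its coordinates in the frame $\Phi$ are
\begin{equation}\label{growth}
(v;\ q_0t^\mu,\ q_1t^{\mu-1},\ \dots,\ q_{n-1}t^{-\mu}).
\end{equation}
So a second triple must have the same $a$, and its first map must be $v\mapsto Av+q_v(\beta')a$ with $\deg q_v<\mu$. If some $q_v$ is nonzero, choose one of maximal degree. Then $xq_v-q_{\beta v}$ has degree between $1$ and $n-1$, which contradicts \eqref{triangle}. This proves uniqueness.

Conversely, take a triple with \eqref{cyclic} invertible. Give the large side the trivial connection and the constant endomorphism $\beta'$, and extend it to $t=0$ by declaring $\Phi$ to be a frame. Write $\beta'^na=Ac+\sum_{j<n}c_j\beta'^ja$. In the frame $\Phi$ we have $\nabla=d/dt+0\oplus\Lambda/t$, and
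\[
\beta'v=\beta v+t^\mu b(v)\epsilon_1,\qquad\beta'\epsilon_j=\epsilon_{j+1}/t\ \ (j<n),\qquad\beta'\epsilon_n=t^\mu c+\sum_{j<n}c_jt^{n-1-j}\epsilon_{j+1}.
\]
This has the form \eqref{poleform}.
\end{proof}

Comparing degrees also gives, for any $c\in\bC$:
\begin{equation}\label{degree}
\text{if }\deg q<\mu\text{ and }(\beta'-c)q(\beta')a\in AV+\bC a,\text{ then }q=0 .
\end{equation}

\begin{proposition}\label{II-V}
Data {\rm II} and irreducible bow complexes determine each other.
\end{proposition}

\begin{proof}
Reverse the junctions $P_\pm$ where necessary, so that both run from the small side to the large side. By Lemma~\ref{junction}, data II, apart from irreducibility, become the pairs $(V_j,\beta_j)$, the $B$'s, and two triples satisfying \eqref{triangle} with \eqref{cyclic} invertible.

A bow complex gives such data. Take for $V_j$ the flat sections of $N_j$, and use the triples of Lemma~\ref{pole}, or $(1,-I_\pm,J_\pm)$ if $m=0$. All data occur, by the last part of that lemma. An isomorphism of bow complexes preserves the triples, by uniqueness. Conversely, isomorphisms of the $V_j$ that preserve the data carry the frames $\Phi$ to each other. They therefore extend continuously to $\lambda_\pm$, and give an isomorphism of bow complexes.

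It remains to compare the two notions of irreducibility, that is, to match continuity at $\lambda$ with \eqref{points}. For $m=0$ this is immediate. For $m\neq0$, let $v,v'$ be flat eigensections with eigenvalue $c$. By \eqref{growth}, continuity means $v'=Av+q(\beta')a$ with $\deg q<\mu$. Applying $\beta'-c$ and using \eqref{degree} gives $q=0$ and $bv=0$. For flat eigensections $f,f'$ of the dual, the coordinates of $f'$ in the frame $\Phi$ are $f'A$ and $t^{j-\mu}c^jf'a$. So continuity means $f'A=f$ and $f'a=0$.
\end{proof}

\subsection{The bow monad}\label{bowmonad}

Fix an irreducible bow complex and a point $z=(\xi,\psi)\in X_0$, with $\eta=\xi\psi$. At a pole, the \emph{continuing component} of a section is its $V$-component in the frame $\Phi$.

The first term of the \emph{bow monad} consists of the sections $\sigma$ of $N$ that are continuous at $\lambda_\pm$ and have $\nabla\sigma,\beta\sigma\in L^2$. The coboundary of $\sigma$ is
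\[
(\chi_1,\ \chi_2,\ u,\ w_\pm)=\bigl(\nabla\sigma,\ \ (\eta-\beta)\sigma,\ \ \tilde\delta(\sigma(\ell/2),\sigma(-\ell/2)),\ \ -b\sigma(\lambda_\pm)\bigr),
\]
with $w_\pm$ present only if $m=0$. The cocycles are the tuples with $\chi_1,\chi_2\in L^2$, $u\in V_2\oplus V_0$ and $w_\pm\in\bC$ such that:
\begin{itemize}
\item $\nabla\chi_2=(\eta-\beta)\chi_1$ inside the intervals, and $(\chi_2(\ell/2),\chi_2(-\ell/2))=\delta u$;
\item at $\lambda_\pm$ the continuing component of $\chi_2$ is continuous if $m\neq0$, and $\chi_2'=A\chi_2+aw_\pm$ if $m=0$.
\end{itemize}
Up to notation this is the complex of \cite[\S4.2]{CheH17}. There a scalar is also added to $\nabla$; conjugating by an exponential removes it, and rescales $\xi$ and $\psi$ by reciprocal factors.

\begin{proposition}\label{same}
The cocycles modulo the coboundaries form the fibre $E_z$. The isomorphism is induced by an inclusion of complexes that is polynomial in $z$.
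\end{proposition}

\begin{proof}
We first simplify a cocycle near a pole. In the frame $\Phi$, each component of $\nabla$ is $d/dt+\nu/t$ for some $\nu$. Solve $\nabla\sigma=\chi_1$ on both sides by $\sigma=t^{-\nu}\int t^\nu\chi_1\,dt$, integrating from $0$ if $\nu>-1/2$ and from a fixed $t_0>0$ otherwise. Cauchy--Schwarz gives $\sigma=O(t^{1/3})$, so $y=\chi_2-(\eta-\beta)\sigma$ is flat and integrable.

By \eqref{growth}, $y=Av+q(\beta')a$ on the large side, with $\deg q<\mu+1$. Write $q=w+(\eta-x)\tilde q$ with $w$ constant, and add $\tilde q(\beta')a$ to $\sigma$. As $\deg\tilde q<\mu$, we still have $\sigma\to0$. Now $y=Av+wa$ is bounded, so $\beta\sigma\in L^2$. On the small side $y=v$, by continuity of the continuing component.

Cut $\sigma$ off and subtract its coboundary. Then $\chi_1=0$ near $\lambda$, and $\chi_2$ equals $v$ and $Av+wa$ on the two sides. For $m=0$ we reach the same form, with $w=w_\pm$, by integrating $\chi_1$ from $\lambda$. In the same way we make $\chi_1$ vanish near $\pm\ell/2$.

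On the $j$th interval fix a smooth function $\phi_j$, equal to $0$ near the left end and to $1$ near the right end. Subtracting the coboundary of a section supported in the interior, we arrange that $\chi_1=\dot\phi_jx_j$ with $x_j\in V_j$. Call such a cocycle \emph{reduced}. It is determined by $(v_\pm,w_\pm)$, $u$ and $x_0,x_1,x_2$. The only constraint is that, on each interval, the flat section $\chi_2$ at the right end exceeds the one at the left end by $(\eta-\beta_j)x_j$.

Suppose that $\sigma$ has reduced coboundary. Then $\sigma$ is flat near the ends of the intervals. Near $\lambda_\pm$ it equals $v$ and $Av$ on the two sides, by \eqref{growth} and \eqref{degree}. So $\sigma$ is determined by these two vectors $v$ and by $\sigma(\pm\ell/2)$, all of which are arbitrary.

The finite complex so obtained is the fibre at $z$ of the total complex of \eqref{circle}, with $P_\pm$ resolved over $\bC$ by \eqref{resT} from the small side. By Proposition~\ref{III-IV}, its middle cohomology is $E_z$.
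\end{proof}

Propositions~\ref{I-II}, \ref{II-III}, \ref{III-IV}, \ref{II-V} and \ref{same} together prove Theorem~\ref{main}.

\section{Conclusion}

The geometry in the correspondence is confined to Proposition~\ref{core}, which involves neither the flags nor the magnetic charge. The edge of the bow is the factorization $\delta\tilde\delta=\eta-\beta$, read off from the equations of the diagonal. The points $\lambda_\pm$ record two subsheaves of $P$, and the poles of the Nahm data record the frames $\Phi$.

\emph{Other unitary groups:} Proposition~\ref{core} was proved in every rank, and Lemmas~\ref{junction} and~\ref{pole} concern one junction at a time. The same method should therefore apply to full flags in higher rank, a case treated in \cite{CheH20}. We have not written this out.

\end{document}
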